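# Separation in the Two-Variable Alternation Hierarchy with Successor Is Decidable in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two languages are separable by a logic if some sentence is true on all words of the first and false on all words of the second. We show that, for every fixed $m\ge 2$, separation by $\mathrm{FO}^2_m[<,\mathrm{suc}]$ is P-complete for languages given by nondeterministic automata. The same holds in the presence of modular predicates. We also prove a conjecture of Kufleitner and Lauser: at no level of the two-variable alternation hierarchy is the addition of successor described by local monoids.

**Keywords:** automata theory; separation; two-variable logic; quantifier alternation; finite semigroups

## 1 Introduction

The classical way to understand a fragment of first-order logic over words is to decide which regular languages it defines. The separation problem asks for more. Given regular languages $K$ and $L$, is there a definable language which contains $K$ and is disjoint from $L$? Definability is the case where $L$ is the complement of $K$.

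For the two-variable fragment $\mathrm{FO}^2$, the definable languages were characterized by Thérien and Wilke [21]. Weis and Immerman showed that its quantifier alternation hierarchy is strict [22]. Definability at the levels $\mathrm{FO}^2_m[<]$ was decided by Kufleitner and Weil [9] and by Krebs and Straubing [6]. Kufleitner and Lauser added the successor predicate [7], and Dartois and Paperman added modular predicates [2].

Separation by $\mathrm{FO}^2_m[<]$ is decidable by results of Henriksson and Kufleitner [4] and of Place [11]. There are general transfer theorems for adding successor [14, 18] and then modular predicates [12]. They use a new alphabet built from a semigroup which recognizes the input, and for automata this alphabet has exponential size. Polynomial time algorithms are known at the first level. They are due to Czerwiński, Martens and Masopust [1] and to Place, van Rooijen and Zeitoun [13] for the order alone, and to Place and Zeitoun [15] for successor and modular predicates.

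We give a polynomial time algorithm for each higher level with successor, with or without modular predicates (Theorem 1). The proof has two parts. First, we describe inseparability at level $m$ without successor in terms of inseparability at level $m-1$ over subalphabets. Second, we evaluate this description over the exponential alphabet of the transfer theorem without writing that alphabet down. This is possible because every subalphabet we need is specified by a set of tuples of states, and the length of the tuples depends only on $m$.

Several tools come from earlier work. Lemmas 1 and 2 are forms of Straubing's decomposition of the hierarchy [20]; see also [6, 7]. The alphabet of Section 3.3 is that of [14, 18], and its modular variant follows [2, 12]. The greatest fixed point in Section 3.4 extends the iteration on alphabets in [13].

Let $\mathbf V_m$ be the variety of monoids corresponding to $\mathrm{FO}^2_m[<]$. Kufleitner and Lauser conjectured that $\mathbf V_m*\mathbf D\neq\mathbf{LV}_m$ for all $m$ [7]; the case $m=1$ is due to Knast [5]. We prove the conjecture in Section 4.

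## 2 Preliminaries

All alphabets are finite, and $\mathrm{alph}(u)$ is the set of letters of the word $u$.

**Logic.** A formula of $\mathrm{FO}^2$ uses two variable names. It belongs to $\mathrm{FO}^2_m$ if, with negations moved to the atoms, each path of its parse tree has at most $m$ blocks of quantifiers. Label predicates and equality are always available. We write $\mathrm{suc}$ for the successor relation and $\mathrm{mod}$ for the family of predicates $x\equiv i\pmod N$.

Let $u\equiv_{m,n}v$ if $u$ and $v$ satisfy the same sentences of $\mathrm{FO}^2_m[<]$ of quantifier depth at most $n$. This is a congruence of finite index. The languages definable in $\mathrm{FO}^2_m[<]$ are closed under quotients and inverse homomorphisms, and for $m=1$ they are the piecewise testable languages; see [8].

**Subwords.** Let $u\sim_k v$ if $u$ and $v$ have the same scattered subwords of length at most $k$. For a nonempty word $s$, a lemma of Simon [17] states that $ps\sim_k p$ if and only if $p=p_1\cdots p_k$ with
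$$\mathrm{alph}(p_1)\supseteq\cdots\supseteq\mathrm{alph}(p_k)\supseteq\mathrm{alph}(s).$$
The *$k$-type* of a position consists of its letter and the $\sim_k$-classes of the prefix before it and the suffix after it. Every $k$-type is defined by an $\mathrm{FO}^2_1[<]$-formula with one free variable. Conversely, the truth of such a formula depends only on the $k$-type for large $k$, because the witnesses of an existential formula form a subword on either side of the position.

**Automata.** Automata are nondeterministic. The input of the separation problem consists of an alphabet $A$ and automata for two languages $K,L\subseteq A^+$. We regard these as one automaton $\mathcal A$ with state set $Q$, in which $K$ is accepted from $I_1$ to $F_1$ and $L$ from $I_2$ to $F_2$.

**Algebra.** For a variety $\mathbf V$ of finite monoids, $\mathbf{LV}$ consists of the finite semigroups $S$ whose local monoids $eSe$, with $e$ idempotent, all lie in $\mathbf V$. The semidirect product $\mathbf V*\mathbf D$ with the definite semigroups satisfies $\mathbf V\subseteq\mathbf V*\mathbf D\subseteq\mathbf{LV}$; see [19]. Define omega-terms by
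$$U_1=(e^\omega sf^\omega x_1e^\omega)^\omega\, s\,(f^\omega y_1e^\omega tf^\omega)^\omega,\qquad U_1'=(e^\omega sf^\omega x_1e^\omega)^\omega\, t\,(f^\omega y_1e^\omega tf^\omega)^\omega$$
and, for $m\geq 2$ and $u=p_mU_{m-1}q_m$,
$$U_m=(ux_m)^\omega\,u\,(y_mu)^\omega,\qquad U'_m=(ux_m)^\omega\,p_mU'_{m-1}q_m\,(y_mu)^\omega .$$
A finite semigroup lies in $\mathbf V_m*\mathbf D$ if and only if it satisfies $U_m=U_m'$ [5, 7]. This is used only in Section 4.

## 3 Separation within Two-Variable First-Order Logic with Successor

**Theorem 1** *Let $m\ge2$ be fixed. For languages given by nondeterministic automata, separation by $\mathrm{FO}^2_m[<,\mathrm{suc}]$ and separation by $\mathrm{FO}^2_m[<,\mathrm{suc},\mathrm{mod}]$ are both P-complete.*

Deterministic automata can be complemented in polynomial time, so we obtain the following.

**Corollary 1** *For fixed $m\geq 2$, definability in either fragment is decidable in polynomial time from a deterministic automaton.* □

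Sections 3.1 and 3.2 concern the order alone and lead to a recursion on $m$ (Proposition 1). Section 3.3 removes successor and modular predicates at the price of an exponential alphabet (Proposition 2). Section 3.4 evaluates the recursion over this alphabet in polynomial time (Proposition 3) and proves the lower bound.

### 3.1 From First-Order Logic to Routes

We work over an arbitrary alphabet $\Sigma$.

**Lemma 1** *For $m\ge2$ and $n\geq 1$ there is $k$ with the following property. Let $s,t\in D^*$ with $s\equiv_{m-1,n}t$. If $pa\sim_kp$ and $aq\sim_kq$ for all $a\in D$, then $psq\equiv_{m,n}ptq$.*

*Proof:* Choose $k$ such that $k$-types determine all $\mathrm{FO}^2_1[<]$-formulae with one free variable and depth at most $n$. Label each position by its $k$-type. Then $psq$ and $ptq$ become $p'g(s)q'$ and $p'g(t)q'$, where $g$ renames letters. These words are $\equiv_{m-1,n}$-equivalent.

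In a sentence of $\mathrm{FO}^2_m[<]$ of depth at most $n$, consider the subformulae rooted at the first quantifier of an $m$-th block. Each has one block and at most one free variable, and lies in the scope of another quantifier. It can therefore be replaced by a test on the new labels. The resulting sentence has at most $m-1$ blocks. □

**Lemma 2** *For $m\geq2$ and $k,n\ge1$ there is $n'$ such that any words $u\equiv_{m,n'}v$ have factorizations $u=s_0a_1s_1\cdots a_\ell s_\ell$ and $v=t_0a_1t_1\cdots a_\ell t_\ell$, with letters $a_i$, which satisfy*
$$s_i\equiv_{m-1,n}t_i,\qquad a_1\cdots a_i\,s_i\sim_k a_1\cdots a_i,\qquad s_i\,a_{i+1}\cdots a_\ell\sim_k a_{i+1}\cdots a_\ell .$$

*Proof:* To each cut of a word assign the pair of $\sim_k$-classes of the prefix and the suffix. Mark a position if the cuts on its two sides have different pairs. This depends only on its $k$-type. From left to right, the prefix gains subwords and the suffix loses them. Hence each marked type occurs at most once, and the types of two marked positions determine their order.

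Since $m\ge 2$, the words $u$ and $v$ have the same $k$-types for large $n'$. We factorize both at the marked positions. Deleting unmarked letters from a prefix or suffix preserves its class, which gives the two relations involving $\sim_k$. The factors $s_i$ and $t_i$ consist of the unmarked positions with one particular pair of classes, so one $\mathrm{FO}^2_1[<]$-formula selects them both. Relativizing a sentence to this formula adds at most one block. Thus $s_i\equiv_{m-1,n}t_i$ for large $n'$. □

Fix an automaton $\mathcal B$ over $\Sigma$. For pairs of states $x=(p,q)$ and $y=(p',q')$ and for $C\subseteq\Sigma$, write
$$x\leadsto_m^Cy$$
if for every $n$ there are $u,v\in C^*$ with $u\equiv_{m,n}v$ such that $u$ labels a path from $p$ to $p'$ and $v$ labels a path from $q$ to $q'$. This relation is a preorder, and it grows with $C$. An *edge* from $x$ to $y$ with label $a$ is a pair of $a$-transitions from $p$ to $p'$ and from $q$ to $q'$. Fix a set $X$ of pairs, called *vertices*, which contains both ends of every edge.

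Let $m\geq2$. A *jump* with label $D\neq\emptyset$ is a pair of vertices with $x\leadsto_{m-1}^Dy$. A *route* is a path made of edges and jumps. Its *content* is the set of letters occurring in their labels. A nonempty route is *$k$-rich* if it is a concatenation of $k$ *parts*, each of which contains an edge with label $a$ for every letter $a$ in the content of the whole route.

A route is *left $k$-shielded* if each of its jumps is the last step of a $k$-rich subroute. It is *right $k$-shielded* if each jump is the first step of such a subroute, and *$k$-shielded* if both conditions hold.

**Lemma 3** *For vertices $x,y$ we have $x\leadsto_m^Cy$ if and only if, for every $k$, there is a $k$-shielded route from $x$ to $y$ with content contained in $C$.*

*Proof:* Suppose the routes exist. Given $n$, take $k$ from Lemma 1 and a $k$-shielded route. For each jump choose witnesses $s\equiv_{m-1,n}t$ over its label $D$. Together with the labels of the edges, they yield words $u$ and $v$ for the two components. We pass from $u$ to $v$ by exchanging one witness at a time. At each exchange, the preceding prefix ends with a product of $k$ words which have a common alphabet containing $D$. The following suffix begins with such a product. Lemma 1 therefore gives $u\equiv_{m,n}v$.

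Conversely, let $x\leadsto_m^Cy$. There are only finitely many pairs of states and subalphabets. Hence there is $n\geq1$ such that one pair of witnesses for $\equiv_{m-1,n}$ suffices to establish any instance of $\leadsto^D_{m-1}$. Apply Lemma 2, with $(k+1)|\Sigma|$ in place of $k$, to witnesses for $x\leadsto_m^Cy$. We obtain a route with edges labeled $a_i$ and, for every nonempty $s_i$, a jump labeled $\mathrm{alph}(s_i)=\mathrm{alph}(t_i)$.

We show by induction from left to right that each jump ends a $k$-rich subroute. Let the jump have label $D$. By Simon's lemma, the word of edge labels preceding it has a suffix $w_0w_1\cdots w_k$ in which all $w_j$ have the same alphabet $B\supseteq D$. Consider the subroute from the beginning of $w_1$ up to and including the jump. If its content is $B$, it is $k$-rich.

Otherwise, take its last jump whose label is not contained in $B$. By induction, that jump ends a $k$-rich subroute with content $B'\not\subseteq B$. This subroute has an edge with a label outside $B$, so it begins before $w_0$. Thus $B\subseteq B'$, and it remains $k$-rich when extended through the present jump. Right shielding is symmetric. □

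### 3.2 From Routes to Blocks

We first treat one side. For $C\subseteq\Sigma$ define increasing preorders $\le^i$ on $X$ and sets $\lambda^i(x)\subseteq C$ as follows.

- The preorder $\le^0$ is generated by the edges with labels in $C$.
- The set $\lambda^i(x)$ consists of the letters of $C$ which label an edge with both ends in the $\le^i$-class of $x$.
- The preorder $\le^{i+1}$ is generated by the edges with labels in $C$ and by the *shortcuts*, which are the pairs with $x\leadsto_{m-1}^{\lambda^i(x)}y$.

Let $\le_C$ and $\lambda_C$ be the limits. The mirror construction uses the shortcuts $x\leadsto_{m-1}^{\rho^i(y)}y$ and yields $\le'_C$ and $\rho_C$. All four objects grow with $C$, and both preorders are contained in $\leadsto^C_{m-1}$.

**Lemma 4** *The following assertions and their mirror images hold for routes with content contained in $C$.*

1) *Let $k\geq1$. If $x\le_Cy$, there is a left $k$-shielded route from $x$ to $y$. If $\lambda_C(x)\neq\emptyset$, there is a left $k$-shielded, $k$-rich route from $x$ to $x$ with content $\lambda_C(x)$.*
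2) *Let $k\geq|X|$. If a route from $x$ to $y$ is left $k$-shielded and $k$-rich with content $B$, then there is a vertex $z$ with $x\le_Cz\leadsto^C_{m-1}y$ and $B\subseteq\lambda_C(z)$.*

*Proof:* (1) We construct the closed routes for $\lambda^i(x)$ by induction on $i$. Such a route, followed by one jump, realizes every nontrivial shortcut of $\le^{i+1}$ which starts at $x$. This also proves the first assertion.

Take a closed walk at $x$, made of generators of $\le^i$, which visits every edge with label in $C$ inside the class of $x$. Realize its shortcuts by induction. A shortcut starting at $x'$ uses only letters of $\lambda^{i-1}(x')\subseteq\lambda^i(x)$. The result is left $k$-shielded and has content $\lambda^i(x)$. Repeating it $k$ times makes it $k$-rich.

(2) Let $x_0,\dots,x_\ell$ be the vertices of the route. We construct $x_0=z_0\le_Cz_1\le_C\cdots\le_C z_\ell$ with $z_j\leadsto_{m-1}^{\lambda_C(z_j)}x_j$. If the step leaving $x_j$ uses only letters of $\lambda_C(z_j)$, put $z_{j+1}=z_j$. Otherwise put $z_{j+1}=x_{j+1}$. This is correct provided that the second case occurs only for edges.

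Suppose $z_0,\dots,z_j$ have been constructed, and a $k$-rich subroute with content $B'$ ends at $x_j$. Two of the $k+1$ boundaries of its parts carry the same vertex $z$ of our sequence. Between them, all $z_i$ lie in the class of $z$. An edge there either has its label in $\lambda_C(z_i)=\lambda_C(z)$ or satisfies $z_i\le_Cx_i\le_Cx_{i+1}=z_{i+1}$. In the latter case it lies inside the class, so its label again belongs to $\lambda_C(z)$. Hence $B'\subseteq\lambda_C(z)$, and the sequence is constant from the second boundary up to $z_j$. Thus $B'\subseteq\lambda_C(z_j)$.

Every jump is immediately preceded by a $k$-rich subroute whose content contains its label. So jumps always fall under the first case. Applying the same observation to the whole route completes the proof. □

For $B\neq\emptyset$, a pair of vertices $(x,y)$ is a *$B$-block* if there are *centers* $z,z'\in X$ with
$$x\le_Bz\leadsto^B_{m-1}z'\le'_By\qquad\text{and}\qquad\lambda_B(z)=B=\rho_B(z').$$
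A *$C$-chain* is a path whose steps are edges with labels in $C$, $B$-blocks with $B\subseteq C$, and *bridges*. A bridge is a step $x\leadsto_{m-1}^{B\cap B'}y$ placed between a $B$-block and a $B'$-block.

**Proposition 1** *Let $m\geq2$. For vertices $x,y$ we have $x\leadsto_m^Cy$ if and only if there is a $C$-chain from $x$ to $y$.*

*Proof:* Given a chain and $k$, we use Lemma 4 (1) to replace each $B$-block by a route with content $B$. It consists of a left $k$-shielded route ending in a $k$-rich loop at $z$, a jump to $z'$, and a right $k$-shielded route beginning with a $k$-rich loop at $z'$. The loop at $z'$ shields all earlier jumps of the block on the right, and the loop at $z$ shields all later ones on the left. A nontrivial bridge is a jump shielded by the two adjacent blocks. Lemma 3 now gives $x\leadsto_m^Cy$.

Conversely, take a $k$-shielded route for $k=2|X|+2$. Let $H_1,\dots,H_\ell$ be its maximal $k$-rich subroutes from left to right, with contents $B_1,\dots,B_\ell$. All steps outside them are edges.

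The overlap of distinct $H_i$ and $H_j$ cannot contain a part of $H_i$. Otherwise $B_i\subseteq B_j$, and their union would be $k$-rich. So only consecutive subroutes overlap, and they do so within their first and last parts. Let $G_i$ be $H_i$ without these overlaps. It is $2|X|$-rich with content $B_i$.

We claim that $G_i$ is $(k-1)$-shielded. A jump of $G_i$ ends a $k$-rich subroute $\Pi$, which must lie in $H_i$. Suppose $\Pi$ begins before $G_i$. Then it contains the step immediately after $H_{i-1}$. By maximality, this step involves a letter $a\notin B_{i-1}$. The first part of $\Pi$ contains an edge labeled $a$, so it ends inside $G_i$. Its other $k-1$ parts therefore lie in $G_i$. The right side is symmetric.

Split $G_i$ into two $|X|$-rich routes with content $B_i$. Lemma 4 (2) and its mirror image, both with $C=B_i$, show that the ends of $G_i$ form a $B_i$-block. The overlap of $H_i$ and $H_{i+1}$ has content contained in $B_i\cap B_{i+1}$, so its ends form a bridge. □

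For $m=1$ we use the following theorem of Place, van Rooijen and Zeitoun [13]. Call a step from $(p,q)$ to $(p',q')$ a *simple $B$-block*, for $B\ne\emptyset$, if each component has a path over $B$ through a state which carries a loop with alphabet exactly $B$. Then $x\leadsto^C_1y$ if and only if $y$ is reachable from $x$ by edges with labels in $C$ and simple $B$-blocks with $B\subseteq C$. Here the intermediate pairs need not belong to $X$.

### 3.3 Removing Successor and Modular Predicates

Let $\sigma$ be one of the two signatures of Theorem 1. The *$(R,N)$-annotation* of a word labels position $i$ with the residue of $i$ modulo $N$ and with the letters at $i-R,\dots,i+R$, using blanks outside the word. The following lemma is standard.

**Lemma 5** *Let $\varphi\in\mathrm{FO}^2_m[\sigma]$ be a sentence, and let $N$ be a common multiple of its moduli. For some $R$, there is a sentence of $\mathrm{FO}^2_m[<]$ which holds on the $(R,N)$-annotation of a word exactly when $\varphi$ holds on the word.*

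*Proof:* As in [3], use disjunctive normal forms below existential quantifiers and conjunctive normal forms below universal ones. Without adding blocks, we can arrange that each quantifier applies to a formula $\theta(y)$ in one variable. Its range is the whole word, one of the positions $x-1,x,x+1$, or one of the rays $y<x-1$ and $y>x+1$.

We now express $\theta(x+j)$ as a formula in $x$, by induction on $\theta$ and for all offsets $j$ that occur. Atoms and the existence of position $x+j$ are read from the annotation. Single positions need no quantifier. For $i\geq0$, the ray $y>x+i$ consists of the existing positions $y'+i$ with $y'>x$. For $i<0$, it consists of the existing positions among $x+i+1,\dots,x$ and all $y'>x$. Left rays are symmetric. Thus every quantifier disappears or is replaced by one of the same kind. □

Let $h$ map each word to the relation it induces on the states $Q$ of $\mathcal A$. If $\sigma$ has no modular predicates, put $d=1$ and $S=h(A^+)$. Otherwise choose $d\geq 1$ with $h(A^d)=h(A^{2d})$ and put $S=h(A^d)$. In this case $S=h(A^N)$ for all positive multiples $N$ of $d$. Let $E$ be the set of idempotents of $S$.

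From now on, $\Sigma=E\times S\times E$. The automaton $\mathcal B$ has the states $(e,p)$ with $e\in E$ and $(p,p)\in e$. It has a transition from $(e,p)$ to $(f,q)$ labeled $(e,s,f)$ whenever $(p,q)\in esf$. Let $X$ consist of the pairs of states with equal idempotents. We write them as $(e,\pi)$ with $\pi\in Q^2$.

Call $\pi$ *initial* if some word leads from a pair in $I_1\times I_2$ to $\pi$, the same word being read in both components. Call $\pi$ *final* if some word leads from $\pi$ to $F_1\times F_2$ in this way.

**Proposition 2** *Let $m\ge2$ and $K\cap L=\emptyset$. Then $K$ and $L$ are inseparable by $\mathrm{FO}^2_m[\sigma]$ if and only if $(e,\pi)\leadsto_m^\Sigma(f,\pi')$ for some vertices with $\pi$ initial and $\pi'$ final.*

*Proof:* Suppose such vertices exist, and let $w$ and $w'$ witness that $\pi$ is initial and $\pi'$ is final. Given a sentence $\varphi$, apply Lemma 5. Take $N=1$ in the absence of modular predicates, and a multiple of $d$ otherwise. For each $s\in S$ choose $\hat s\in(A^N)^+$ with $h(\hat s)=s$. Let $g$ be the homomorphism with $g(e_1,s,e_2)=\hat e_1^R\,\hat s\,\hat e_2^R$. For the label $u$ of a path in $\mathcal B$ from idempotent $e$ to idempotent $f$, put
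$$G(u)=w\,\hat e^R\,g(u)\,\hat f^R\,w'.$$
In this word, each factor $g(e_1,s,e_2)$ is preceded by $\hat e_1^R$, is followed by $\hat e_2^R$, and starts at a fixed residue. So the annotation of $G(u)$ equals $\alpha g'(u)\beta$ for fixed words $\alpha,\beta$ and a fixed homomorphism $g'$. Hence, for large $n$, the truth of $\varphi$ on $G(u)$ depends only on the $\equiv_{m,n}$-class of $u$. Witnesses $u\equiv_{m,n}v$ give $G(u)\in K$ and $G(v)\in L$, so $\varphi$ does not separate $K$ from $L$.

For the converse put $R=|S|+1$. Call a position $i\geq Rd$ of a word an *anchor* if $d$ divides $i$ and the factor $w$ of length $Rd$ ending at $i$ satisfies $h(w)e=h(w)$ for some $e\in E$. Attach to the anchor the first such $e$ in a fixed order. Among any $R$ consecutive multiples of $d$ from $Rd$ on, one is an anchor. Indeed, two prefixes of a sequence of $R$ elements of $S$ have the same product, and this product is fixed by an idempotent.

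Take $u\in K$ and $v\in L$ which agree on all $\mathrm{FO}^2_m[\sigma]$-sentences with modulus $d$ up to a large depth. They are distinct, so both are long. Since $m\ge 2$, they have the same length modulo $d$ and share their prefixes and suffixes of length $3Rd$.

Let $i_0<\dots<i_\ell$ be the anchors of $u$ from $2Rd$ on, with idempotents $e_0,\dots,e_\ell$. Cutting after each of them gives $u=u_0\cdots u_{\ell+1}$ and
$$h(u)=h(u_0)\,e_0\,h(u_1)\,e_1\cdots e_\ell\,h(u_{\ell+1}).$$
Put $\tilde u=(e_0,h(u_1),e_1)\cdots(e_{\ell-1},h(u_\ell),e_\ell)$, and define $\tilde v$ likewise. The first and last factors and the first and last idempotents are the same for $u$ and $v$.

If $(p,q)$ belongs to an idempotent relation $e$, then $(p,r),(r,r),(r,q)\in e$ for some state $r$. Therefore $\tilde u$ and $\tilde v$ label paths in the two components from a vertex $(e_0,\pi)$ to a vertex $(e_\ell,\pi')$, with $\pi$ initial and $\pi'$ final.

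For a multiple $i>i_0$ of $d$, the factor $w$ of length $i_0+1$ ending at $i$ determines whether $i$ is an anchor, and if so, the corresponding letter of $\tilde u$. An existential two-variable formula $\chi_w(x)$ states that $d$ divides $x$ and $w$ ends at $x$. In a sentence about $\tilde u$, replace
$$\exists x\,\psi\ \text{ by }\ \bigvee_w\exists x\,(\chi_w(x)\wedge\psi_w),\qquad \forall x\,\psi\ \text{ by }\ \bigwedge_w\forall x\,(\neg\chi_w(x)\vee\psi_w).$$
Here $w$ ranges over the factors which indicate anchors, and $\psi_w$ is $\psi$ with the label tests on $x$ evaluated. This adds no blocks, and the same translation works for $v$. Thus $\tilde u\equiv_{m,n}\tilde v$ can be achieved for any given $n$. One of the finitely many choices of end vertices occurs for infinitely many $n$. □

### 3.4 Implicit Alphabets and Completing the Proof

We write tuples of states as words and apply relations to them componentwise. For a tuple $\tau$ let $E(\tau)=\{e\in E\mid(\tau,\tau)\in e\}$. Idempotents are stored as Boolean matrices, so a vertex has polynomial size.

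**Lemma 6** *For tuples of fixed length, the following tasks take polynomial time.*

1) *Decide whether $E(\tau)\neq\emptyset$, and if so, compute an element $e_\tau\in E(\tau)$.*
2) *Given $\tau,\tau'$ with $E(\tau)\neq\emptyset$, decide whether $(\tau,\tau')\in s$ for some $s\in S$.*

*Proof:* (1) Search the product automaton for a nonempty loop at $\tau$. If its label is $w$, let $e_\tau$ be the idempotent power of $h(w)$, which lies in $S$. It is obtained by raising $h(w)$ to the power $(|Q|^2)!$ by repeated squaring.

(2) Without modular predicates, this is reachability by a nonempty word. Otherwise we reverse transitions, as in [16]. Let $\ell$ be the length of a shortest nonempty loop at $\tau$. Give every transition weight $1$. For every transition on a cycle, add its reverse with weight $-1$. We test for a walk from $\tau$ to $\tau'$ whose weight is divisible by $\ell$.

If $s$ exists, it has a representative of length $d\ell$, so the test succeeds. Conversely, take such a walk. Each reversed transition can be replaced by a path of length $-1$ modulo $d$ around its cycle. Prepending copies of the loop at $\tau$ then makes the length a positive multiple of $d$. □

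A letter $(e,s,f)$ *links* $\tau$ to $\tau'$ if $e\in E(\tau)$, $f\in E(\tau')$ and $(\tau,\tau')\in esf$. A *guard* of arity $r$ is a set $Z\subseteq Q^r$. It represents the alphabet
$$\langle Z\rangle=\{a\in\Sigma\mid a\text{ links }\zeta\text{ to }\zeta'\text{ for some }\zeta,\zeta'\in Z\}.$$
We have $\langle Q^0\rangle=\Sigma$ and $\langle Z\rangle\cap\langle Z'\rangle=\langle Z\times Z'\rangle$.

**Lemma 7** *Let $Z$ be a guard.*

1) *If $\zeta\in Z$ and $e,e'\in E(\pi\zeta)$, then $(e,\pi)$ and $(e',\pi)$ are joined in both directions by edges with labels in $\langle Z\rangle$.*
2) *Consider an edge with label in $\langle Z\rangle$, a step $x\leadsto_j^{\langle Z\rangle}y$ with $x\neq y$, or a $\langle Z\rangle$-block. For each of its two ends $(e,\pi)$ there is $\zeta\in Z$ with $e\in E(\zeta)$ such that the step remains valid when this end is replaced by $(e',\pi)$, for any $e'\in E(\pi\zeta)$.*

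*Proof:* (1) Use the letters $(e,e,e')$ and $(e',e',e)$.

(2) By symmetry, we consider the first end. If the label $(e,s,f)$ of an edge links $\zeta$ to $\zeta'$ in $Z$, use the letter $(e',esf,f)$ instead. In the other two cases, some letter of $\langle Z\rangle$ labels a transition leaving a state with idempotent $e$. Thus $e\in E(\zeta)$ for some $\zeta\in Z$. Both relations are preserved by prepending an edge from (1), and a block keeps its centers. □

Call a vertex *$r$-small* if its idempotent is $e_\tau$ for a tuple $\tau$ of length at most $2r+2$. For fixed $r$ there are polynomially many such vertices. Consider a path made of steps as in Lemma 7 (2), with guards of arity at most $r$. At an inner vertex $(e,\pi)$, the two adjacent steps provide tuples $\zeta$ and $\zeta'$, and we may replace $e$ by $e_{\pi\zeta\zeta'}$. We do this one vertex at a time, discarding steps $x\leadsto x$. Consequently:

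$(*)$ *All inner vertices of such a path can be chosen $r$-small.*

**Proposition 3** *Fix $m\geq1$ and $r\ge0$. Given $\mathcal A$, a guard $Z$ of arity $r$ and vertices $x,y$, one can decide $x\leadsto_m^{\langle Z\rangle}y$ in polynomial time.*

*Proof:* We use induction on $m$, for all $r$ simultaneously. We describe the inductive step first, since the base case is a simpler instance of the same construction. Put $C=\langle Z\rangle$. By Lemma 6 we can test whether two given vertices are joined by an edge with label in $C$.

*Step 1: the preorders.* For a vertex $z$ let $Y^i(z)$ consist of the tuples $\pi\zeta\in Q^2\times Z$ such that $E(\pi\zeta)\neq\emptyset$ and $(e_{\pi\zeta},\pi)$ lies in the $\le^i$-class of $z$. By Lemma 7 (1), any other idempotent in $E(\pi\zeta)$ gives the same condition. A letter belongs to $C$ and labels an edge inside this class exactly when it links two such tuples. Therefore
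$$\lambda^i(z)=\langle Y^i(z)\rangle .$$
So shortcuts have guards of arity $r+2$. Moving the first end of a shortcut by Lemma 7 preserves its class, so it remains a shortcut.

Let $X_0$ consist of the $(r+2)$-small vertices and the two vertices to be compared. By $(*)$ and the induction hypothesis, the restriction of $\le^{i+1}$ to $X_0$ is computable in polynomial time from that of $\le^i$. These restrictions increase, so they stabilize after polynomially many rounds. Hence $\le_C$ is decidable in polynomial time. The same holds for $\le'_C$, and for guards of any fixed arity.

*Step 2: polynomially many alphabets suffice for the blocks.* Let $T_0$ be the set of tuples $\tau\in Q^2\times Q^2\times Z$ with $E(\tau)\neq\emptyset$. Fix $\tau_0=\pi_0\pi_0'\zeta_0\in T_0$, and put $z_0=(e_{\tau_0},\pi_0)$ and $z_0'=(e_{\tau_0},\pi_0')$. For $\tau_0\in T\subseteq T_0$, let $\Gamma(T)$ consist of the tuples $\tau=\pi\pi'\zeta\in T$ such that

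- $(e_\tau,\pi)$ lies in the $\le_{\langle T\rangle}$-class of $z_0$, and
- $(e_\tau,\pi')$ lies in the $\le'_{\langle T\rangle}$-class of $z'_0$.

The operator $\Gamma$ is monotone and never removes $\tau_0$. By Step 1, iteration from $T_0$ computes its greatest fixed point $T^*$ in polynomial time. Put $B^*=\langle T^*\rangle$, which is a nonempty subset of $C$. By Lemma 7 (1), every letter of $B^*$ labels an edge in each of the two classes. Thus
$$\lambda_{B^*}(z_0)=B^*=\rho_{B^*}(z_0').$$
We call a $B^*$-block with centers $z_0,z_0'$ a *standard block* for $\tau_0$. Whether two given vertices form such a block is decidable in polynomial time.

**Claim** *Every $B$-block with $B\subseteq C$ is a standard block for some $\tau_0$ with $B\subseteq B^*$.*

Let $z,z'$ be its centers. Let $T$ consist of the tuples $\pi\pi'\zeta\in T_0$ for which there is $e\in E(\pi\pi'\zeta)$ such that $(e,\pi)$ lies in the $\le_B$-class of $z$ and $(e,\pi')$ lies in the $\le'_B$-class of $z'$. Each letter of $B$ labels an edge in both classes and links two elements of $Z$. It therefore links two elements of $T$. Hence $B\subseteq\langle T\rangle$, and in particular $T\ne\emptyset$.

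Choose $\tau_0\in T$. By monotonicity and Lemma 7 (1), all vertices $(e_\tau,\pi)$ with $\tau=\pi\pi'\zeta\in T$ lie in the $\le_{\langle T\rangle}$-class of $z$. This includes $z_0$. The mirror statement holds for $z'$. Thus $\Gamma(T)=T$, which gives $T\subseteq T^*$ and $B\subseteq B^*$.

Moreover, $z$ is equivalent to $z_0$ under $\le_{B^*}$, and $z'$ is equivalent to $z_0'$ under $\le'_{B^*}$. Both preorders are contained in $\leadsto_{m-1}^{B^*}$, so $z_0$ and $z'_0$ serve as centers. This proves the claim.

*Step 3: chains.* Enlarging the alphabets of blocks preserves the bridges between them. By Proposition 1 and the claim, it suffices to search for a $C$-chain whose blocks are standard. Its blocks have guards of arity $r+4$, and its bridges have guards of arity $2r+8$. By $(*)$, its inner vertices can be chosen $(2r+8)$-small.

Consider the graph whose nodes record one of these vertices, or $x$ or $y$, together with the tuple $\tau_0$ if a standard block has just ended. An arc performs an edge, a standard block, or a bridge followed by a standard block. This graph has polynomial size. Its arcs are computable in polynomial time by Step 2 and the induction hypothesis. A reachability test completes the inductive step.

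*The base case.* For $m=1$ we run Steps 1 and 2 on single states $(e,p)$ of $\mathcal B$ in place of vertices. Both preorders are now reachability by words over the given alphabet, with no shortcuts. Lemma 7 holds for single states with the same proof. Step 2 then yields polynomially many alphabets $B^*$, with guards of arity $r+2$. Each comes with two states carrying loops with alphabet $B^*$. Every simple block over $C$ is a simple $B^*$-block through these two states, for one of these choices.

In a path of edges and simple blocks, an inner pair next to an edge belongs to $X$ and is moved as before. A pair between two blocks may have different idempotents in its two components. We move these components separately. Again, polynomially many pairs suffice, and the theorem quoted from [13] reduces the question to reachability. □

*Proof (Theorem 1):* First test whether $K\cap L=\emptyset$. If so, apply Proposition 2. By Lemma 7 (1) with $Z=Q^0$, it suffices to consider the vertices $(e_\pi,\pi)$ and $(e_{\pi'},\pi')$. Proposition 3 decides the required relation in polynomial time.

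For hardness, we start from separation by piecewise testable languages, which is P-complete [10]. For a language $M\subseteq A^*$ and new letters $a,b$ put
$$\widehat M=(A\cup\{a\})^*\,a\,M\,b\,(A\cup\{b\})^* .$$
For $j\geq2$, the languages $K$ and $L$ are separable by $\mathrm{FO}^2_{j-1}[<]$ if and only if $\widehat K$ and $\widehat L$ are separable by $\mathrm{FO}^2_j[<]$. For one direction, relativize a separator to the positions after all $a$'s and before all $b$'s, which adds at most one block. For the other, let $s\in K$ and $t\in L$ with $s\equiv_{j-1,n}t$. For large $k$, Lemma 1 gives
$$(sa)^ks(bs)^k\equiv_{j,n}(sa)^kt(bs)^k.$$
Hence separation by $\mathrm{FO}^2_m[<]$ is P-hard.

Finally, add a loop with a new letter $c$ to every state. A separator in $\mathrm{FO}^2_m[<]$ for the old languages gives one for the new languages, by taking its inverse image under erasure of $c$. Conversely, apply Lemma 5 to a separator in $\mathrm{FO}^2_m[\sigma]$ for the new languages. For every old letter $a$ put $g(a)=c^Rac^k$, where $k\geq R$ and $N$ divides $R+k+1$. The annotation of $c^Rg(u)c^R$ has the form $\alpha g'(u)\beta$ for a homomorphism $g'$. So the old languages are separable by $\mathrm{FO}^2_m[<]$. All these reductions use logarithmic space. □

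## 4 The Levels Are Not Local

The operation $M\mapsto\widehat M$ also carries Knast's example up the hierarchy.

**Theorem 2** *For all $m\geq1$ we have $\mathbf V_m*\mathbf D\subsetneq\mathbf{LV}_m$.*

*Proof:* A monoid lies in $\mathbf V_m*\mathbf D$ exactly when it lies in $\mathbf V_m$. So a semigroup belongs to $\mathbf{LV}_m$ exactly when its local monoids satisfy $U_m=U'_m$. We construct a language whose syntactic semigroup has this property but does not itself satisfy the identity. For $m=1$, such a language exists by Knast's example [5]. Let $M\subseteq A^+$ be such a language for $m-1$. We show that $\widehat M$ is one for $m$. Throughout, $\omega$ is read as a common idempotent exponent of the two syntactic semigroups.

By assumption, there are a substitution of words for the variables and a context $p,q\in A^*$ such that exactly one of $pU_{m-1}q$ and $pU'_{m-1}q$ lies in $M$. The two terms begin with a common $\omega$-power and end with a common $\omega$-power. Repeating these powers in the context, we may assume that $p$ and $q$ are nonempty. Put $p_m=p$, $q_m=q$, $x_m=a$ and $y_m=b$. In $U_m$ and $U'_m$, the factors between the last $a$ and the first $b$ are $pU_{m-1}q$ and $pU'_{m-1}q$. So exactly one of the two words lies in $\widehat M$, and the identity fails.

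Now consider a local monoid of the syntactic semigroup of $\widehat M$, and let the word $c$ represent its neutral element. Each of its elements is represented by a word $c^\omega wc^\omega$. Substitute such words for all variables, and put $u=p_mU_{m-1}q_m$ and $v=p_mU'_{m-1}q_m$. These words have the same alphabet. For arbitrary words $\alpha,\beta$ we have to compare
$$\alpha\,(ux_m)^\omega\,u\,(y_mu)^\omega\,\beta\qquad\text{and}\qquad\alpha\,(ux_m)^\omega\,v\,(y_mu)^\omega\,\beta .$$

Suppose $u$ contains $a$. Then the last $a$ of both words lies in their common suffix $(y_mu)^\omega\beta$, and the prefixes before it have the same alphabet. Hence both words lie in $\widehat M$ or neither does. The case where $u$ contains $b$ is symmetric.

If $u$ contains neither letter, then $c$ and all words substituted in $U_{m-1}$ belong to $A^+$. Their values lie in one local monoid of the syntactic semigroup of $M$. Thus $u$ and $v$ are syntactically equivalent for $M$. Exchanging such factors over $A$ preserves membership in $\widehat M$. So every local monoid satisfies $U_m=U_m'$. □

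## Conclusion

Separation by each fixed level $m\geq 2$ of the two-variable alternation hierarchy with successor is P-complete for nondeterministic automata, with or without modular predicates. The exponential alphabet which arises from removing these predicates never has to be constructed. We also showed that none of the varieties $\mathbf V_m$ satisfies $\mathbf V_m*\mathbf D=\mathbf{LV}_m$.

The arity of our guards roughly doubles at each level, so the degree of the polynomial grows with $m$. The algorithm gives no polynomial bound when $m$ is part of the input, and it does not construct a separating sentence. It would be interesting to determine the best dependence on $m$ and the size of the smallest separators.

## References

1. W. Czerwiński, W. Martens, T. Masopust. Efficient separability of regular languages by subsequences and suffixes. ICALP 2013.
2. L. Dartois, C. Paperman. Alternation hierarchies of first order logic with regular predicates. FCT 2015.
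3. K. Etessami, M. Y. Vardi, T. Wilke. First-order logic with two variables and unary temporal logic. *Inf. Comput.* 179, 2002.
4. V. Henriksson, M. Kufleitner. Conelikes and ranker comparisons. LATIN 2022.
5. R. Knast. A semigroup characterization of dot-depth one languages. *RAIRO Inform. Théor.* 17, 1983.
6. A. Krebs, H. Straubing. An effective characterization of the alternation hierarchy in two-variable logic. arXiv:1205.4802.
7. M. Kufleitner, A. Lauser. Quantifier alternation in two-variable first-order logic with successor is decidable. arXiv:1212.6500.
8. M. Kufleitner, P. Weil. On logical hierarchies within FO²-definable languages. arXiv:1208.0713.
9. M. Kufleitner, P. Weil. The FO² alternation hierarchy is decidable. CSL 2012; arXiv:1203.6152.
10. T. Masopust. Separability by piecewise testable languages is PTime-complete. arXiv:1704.07856.
11. T. Place. The amazing mixed polynomial closure and its applications to two-variable first-order logic. arXiv:2202.03989.
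12. T. Place, V. Ramanathan, P. Weil. Covering and separation for logical fragments with modular predicates. *Log. Methods Comput. Sci.* 15, 2019.
13. T. Place, L. van Rooijen, M. Zeitoun. Separating regular languages by piecewise testable and unambiguous languages. MFCS 2013; arXiv:1304.6734.
14. T. Place, M. Zeitoun. Adding successor: A transfer theorem for separation and covering. arXiv:1709.10052.
15. T. Place, M. Zeitoun. A generic polynomial time approach to separation by first-order logic without quantifier alternation. arXiv:2210.00946.
16. T. Place, M. Zeitoun. Group separation strikes back. LICS 2023.
17. I. Simon. Piecewise testable events. *Automata Theory and Formal Languages*, LNCS 33, 1975.
18. B. Steinberg. A delay theorem for pointlikes. *Semigroup Forum* 63, 2001.
19. H. Straubing. Finite semigroup varieties of the form V∗D. *J. Pure Appl. Algebra* 36, 1985.
20. H. Straubing. Algebraic characterization of the alternation hierarchy in FO²[<] on finite words. CSL 2011.
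21. D. Thérien, T. Wilke. Over words, two variables are as powerful as one quantifier alternation. STOC 1998.
22. P. Weis, N. Immerman. Structure theorem and strict alternation hierarchy for FO² on words. arXiv:0907.0616.
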